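# Birational involutions of $\mathbf P^2$ over a perfect field

Claude

*Autonomous unpublished manuscript*

**Introduction**

Bayle and Beauville [BB] determined the conjugacy classes of involutions in $\mathrm{Bir}\,\mathbf P^2_k$ when $k$ is algebraically closed of characteristic $\neq 2$. They are the De Jonquières, Geiser and Bertini involutions, and each class is determined by its fixed curve. To our knowledge the only other field for which a classification exists is $\mathbf R$. There Cheltsov, Mangolte, Yasinsky and Zimmermann [CMYZ] found twelve families, and showed that the fixed curve no longer suffices. They left open the conjugacy problem for the families acting on conic bundles with four singular fibres.

We solve the problem over *every perfect field*, characteristic 2 included (Theorems 4.3 and 4.4). Up to conjugacy, an involution is linear, or is one of two kinds of quadratic involutions, or preserves a pencil of conics, or belongs to one of six types on Del Pezzo surfaces of degree $\le 4$. In each case we determine exactly when two involutions are conjugate. Imperfect fields are not treated.

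We use equivariant Mori theory, as in [BB], and Sarkisov links, as in [CMYZ]. The main new point is the case of four singular fibres, where a chain of links may change the fibration arbitrarily often. Using the triality of the root system $D_4$, we show that a conjugacy class contains at most three inequivalent fibrations, and that one elementary transformation suffices to find them all (Theorem 3.5).

## 1. Minimal pairs over a perfect field

Let $k$ be a perfect field and $\Gamma=\mathrm{Gal}(\bar k/k)$. Surfaces are smooth and projective, and *rational* means rational over $k$. A *pair* $(S,\sigma)$ is a rational surface with an automorphism of order 2. The group $\Pi=\Gamma\times\langle\sigma\rangle$ acts on $\bar S=S\otimes\bar k$. Since $S(k)\ne\varnothing$, we have $\mathrm{Pic}(S)=\mathrm{Pic}(\bar S)^\Gamma$. Two pairs are *equivalent* if they are equivariantly birational over $k$.

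A *Mori pair*, of *degree* $K_S^2$, is one of the following:

- a *Del Pezzo pair*: $-K_S$ is ample and $\mathrm{rk}\,\mathrm{Pic}(S)^\sigma=1$;
- a *conic pair*: a pair with an equivariant conic bundle $\pi:S\to\mathbf P^1$ such that the two components of each singular fibre are exchanged by some element of $\Pi$.

For a conic pair, $F$ denotes the class of a fibre, $\Delta\subset\mathbf P^1(\bar k)$ the set of singular fibres, and $s=\#\Delta=8-K_S^2$.

**(1.1)** We use the following results of Iskovskikh [I1, I2]. For the versions with a finite group acting in addition to $\Gamma$, see [SZ] and [ESS, §2].

a) Every birational involution of $\mathbf P^2$ comes from a pair, and every pair has an equivariant birational morphism onto a Mori pair. An invariant fibration with generic fibre a smooth conic has a model which is a conic pair.

b) Equivalent Mori pairs are joined by a chain of isomorphisms and *links*, which are of two sorts. An *elementary transformation* of a conic pair blows up a $\Pi$-orbit lying on distinct smooth fibres, and contracts these fibres. Any other link is given by a Del Pezzo surface $Y$ with $\mathrm{rk}\,\mathrm{Pic}(Y)^\sigma=2$, and joins the two Mori pairs defined by its two extremal contractions.

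c) A minimal geometrically rational surface, or a relatively minimal conic bundle over $\mathbf P^1$, is rational if and only if it has a $k$-point and $K^2\ge5$.

**(1.2)** An equivalence factors into equivariant blow-ups and their inverses, and a linear involution of a plane always has an eigenline over the ground field. Hence, for each finite extension $k'/k$, the existence of a fixed $k'$-point depends only on the equivalence class. In characteristic $\ne2$ the same holds for the geometrically irreducible fixed curves without $k$-point, since they are smooth and cannot be contracted.

The next two lemmas are essentially due to Iskovskikh. The first holds also for $\sigma=1$.

**Lemma 1.3.** *Let $S$ be a conic pair with $1\le s\le5$. Then $s\ge2$. Moreover $S$ is a Del Pezzo surface, unless $s=4$ and $\bar S$ has a $\Pi$-orbit consisting of two disjoint sections of square $-2$.*

*Proof*: If two sections $C,C'$ meet different components in exactly $r$ singular fibres, then
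$$(C-C')^2=-r. \tag{1}$$
There is a section $C$ with $C^2=-n<0$, and it is not $\Pi$-invariant. For any conjugate $C'\neq C$ we get $s\ge r=2n+2C\cdot C'\ge 2$.

If $n\ge2$, then $n=2$, $r=4$ and $C\cdot C'=0$. Three sections cannot differ pairwise in four fibres out of at most five, so the orbit is $\{C,C'\}$. If $s$ were $5$, the component met by both would be invariant. Thus $s=4$.

Suppose now that all sections have square $\ge-1$, and let $C$ be an irreducible curve with $K\cdot C\ge0$. Then $C\cdot F\ge2$. By Riemann–Roch there is an effective divisor $D\in|-K-F|$. As $D\cdot C<0$ and $D\cdot F=2$, the divisor $D-C$ is effective and vertical. So $C$ is unique, hence invariant, and meets every component of every fibre. We have $-K\cdot C=2+C^2+(D-C)\cdot C$, so adjunction forces $D=C$. But then $-K\cdot C=K^2-2>0$, a contradiction. ∎

**Lemma 1.4.** *Consider a link starting from a Mori pair of degree $\le4$, other than an elementary transformation. One of the following holds:*

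(i) *its two ends are isomorphic;*

(ii) *it joins a Del Pezzo pair of degree 4 and its blow-up $Y$ at a fixed $k$-point, fibred by $|-K_Y-E|$, where $E$ is the exceptional curve;*

(iii) *$K_Y^2=4$, and it exchanges the fibrations $|F|$ and $|-K_Y-F|$.*

*Proof*: We have $K_Y^2\le4$. If $K_Y^2\le2$, the Geiser or Bertini involution of $Y$ (which exists in all characteristics [D]) commutes with $\Pi$ and acts by $-1$ on $K_Y^\perp$. It exchanges the two extremal rays, which gives (i). If $K_Y^2=3$, then $Y$ carries an invariant line $E$ or an invariant conic pencil $F$, and $E+F=-K_Y$ provides the other. If $K_Y^2=4$, the starting pair is a conic pair on $Y$, and we get (iii). ∎

**(1.5)** Two conic pairs are *fibrewise equivalent* if some equivalence respects the fibrations. The generic fibre of a conic pair is the conic of a quaternion algebra $A$ over $k(x)$. There are two cases.

*First kind*: $\sigma$ acts trivially on the base. It is then given by a non-central element of $A$ whose square $f$ lies in $k(x)^*$. Such an element exists if and only if $k(x)(\sqrt f)$ splits $A$. It is unique up to conjugacy, by the Skolem–Noether theorem, or by linear algebra if $A$ is split. The *datum* of the pair is $(A,f)$, with $f$ taken modulo squares.

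*Second kind*: $\sigma$ induces an involution $\tau\neq1$ of the base. It is then a Galois descent of $A$ to a quaternion algebra $A_0$ over $k(x)^\tau$. The *datum* is $(\tau,A_0)$.

Thus two conic pairs are fibrewise equivalent if and only if their data differ by an element of $\mathrm{PGL}_2(k)$.

**Lemma 1.6.** *For the first kind, $\Delta$ is the set of points where $A$ ramifies or $f$ has odd order. For the second kind, it is the set of points $b\ne\tau b$ lying over a ramification point of $A_0$.*

*Proof*: By Tsen's theorem the generic fibre of $\bar S$ is $\mathbf P(V)$, with $V$ a plane over $\bar k(x)$. Each $g\in\Pi$ acts semilinearly, through a matrix $M_g$ defined up to a scalar. On the stabilizer $\Pi_b$ of a point $b$ we get a character $\varepsilon_b(g)=\mathrm{ord}_b\det M_g \bmod 2$, independent of the basis.

A smooth fibre over $b$ gives an invariant homothety class of lattices in $V$, so $\varepsilon_b=0$. A singular fibre gives, by contracting either component, two lattices, one of colength 1 in the other. Their classes are exchanged by $g$ exactly when $\varepsilon_b(g)=1$. Hence $\Delta=\{b\mid\varepsilon_b\ne0\}$.

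For the first kind, $\varepsilon_b$ restricts on $\Gamma_b$ to the residue of $A$, and $\varepsilon_b(\sigma)=\mathrm{ord}_bf$. For the second kind, we can take $V$ and the $M_g$ defined over $\bar k(x)^\tau$. If $\tau b=b$, then $\mathrm{ord}_b$ is even on this field, so $\varepsilon_b=0$. Otherwise $\Pi_b$ is identified with the stabilizer in $\Gamma$ of the image of $b$, and $\varepsilon_b$ is the residue of $A_0$. ∎

A *quadrangle* will be a $\Gamma$-stable set $Z$ of four points of $\mathbf P^2(\bar k)$, no three collinear. Up to $\mathrm{PGL}_3(k)$, quadrangles correspond bijectively to étale $k$-algebras of degree 4. Let $A_Z$ be the algebra of the generic conic through $Z$, for some coordinate $x$ on the pencil.

**Lemma 1.7.** *The conic bundle defined by $A$ is a rational surface if and only if $A$ is of the form $A_Z$.*

*Proof*: Sufficiency is clear. Conversely, a relatively minimal model has 0, 2 or 3 singular fibres, by (1.1 c) and Lemma 1.3.

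If it has none, $A$ comes from $\mathrm{Br}(k)$, and is split because there is a $k$-point. We take for $Z$ four $k$-points.

If it has three, it is a quintic Del Pezzo surface. Then $|-K-F|$ maps it onto $\mathbf P^2$, and the fibres to the conics through a quadrangle.

If it has two, it is a sextic Del Pezzo surface. We blow up a $k$-point off the six lines and argue as before. Such a point exists by rationality if $k$ is infinite. If $k$ is finite it exists by Lang's theorem, the complement of the lines being a torsor under a torus. ∎

**(1.8)** Besides the Geiser and Bertini involutions, we shall meet the following types of Del Pezzo pairs, described over $\bar k$.

$(\mathrm R_d)$, for $d=2,3,4$: the blow-up of $4-d$ fixed points on a conic pair over $\bar k$ with $s=4$. In characteristic $\ne2$ the involution fixes a curve of genus 1.

$(\mathrm P)$, of degree 4: the blow-up of two orbits of length 2 on $\mathbf P^1\times\mathbf P^1$, for an involution preserving both rulings.

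By (1.1 c), a Del Pezzo surface of degree $d\le 4$ is rational if and only if it has a $k$-point and a $\Gamma$-stable set of at least $5-d$ disjoint exceptional curves.

**Theorem 1.9.** *A Del Pezzo pair of degree $d\le4$ is of Geiser or Bertini type, or of type $(\mathrm R_d)$ or $(\mathrm P)$.*

In characteristic 0, the case $d=1$ is contained in [T].

*Proof*: We first consider an arbitrary involution of a Del Pezzo surface $\bar S$ of degree $d\le4$ over $\bar k$. Let $T$ be a Mori pair over $\bar k$ which it dominates.

Suppose $T$ is a Del Pezzo pair other than $\mathbf P^2$ and $\mathbf P^1\times\mathbf P^1$. As in [BB], an exceptional curve $E$ satisfies $E+\sigma E=-2K_T/K_T^2$. So $K_T^2\le 2$, and $\sigma$ is the Geiser or Bertini involution of $T$, because $\mathrm{Aut}(T)$ acts faithfully on $\mathrm{Pic}(T)$.

Suppose $T$ is a conic pair. By Lemma 1.6, $s$ is even, and $\sigma$ acts trivially on the base if $s>0$. If $s\le2$, then $T$ maps equivariantly onto $\mathbf P^2$ or $\mathbf P^1\times\mathbf P^1$ (by $|-K-F|$ when $s=2$).

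Thus $\bar S$ is obtained by blowing up an invariant set in general position on one of the following.

α) *$\mathbf P^2$, with $\sigma(x:y:z)=(y:x:z)$.* The fixed locus consists of the line $L:x=y$ and the point $o=(1:-1:0)$. At least five points are blown up, and at most two lie on $L$. So there is an orbit of length 2; as it is collinear with $o$, the point $o$ is not blown up. The invariant quadratic forms span a space of dimension 4, so there are at most two such orbits. Hence $d\ge3$, and one or two points of $L$ are blown up. The proper transform of $L$ is the only fixed curve, and has square $\le0$.

β) *$\mathbf P^1\times\mathbf P^1$.* If a fixed point is blown up, projection from it leads to α). Otherwise we blow up two or three orbits of length 2, with exceptional divisors $e_j$. If $\sigma$ exchanged the rulings $F_1,F_2$, two orbits would lie on a curve of bidegree $(1,1)$, which is excluded. Two orbits therefore give $(\mathrm P)$. With three, the invariant roots $F_2-F_1$ and $F_1-e_j$ form a basis of a system $D_4$.

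γ) *A conic pair with $s=4$.* Two blown-up points cannot lie on one fibre, so they are all fixed. This gives $(\mathrm R_d)$ if $d\ge2$. If $d=1$, put $F'=-K_T-F$. The invariant roots $F-E_1-E_2$, $F'-E_1-E_2$, $E_1-E_2$, $E_2-E_3$ form a basis of a system $D_4$.

δ) *A conic pair with $s=6$, or a Geiser or Bertini pair.* This list shows that for $d\le2$ the $(-1)$-eigenspace of any involution on $\mathrm{Pic}(\bar S)$ has rank $\ge3$. Let $\iota$ be the Geiser or Bertini involution of $\bar S$. In the present case the $(-1)$-eigenspace of $\sigma\iota$ has rank $\mathrm{rk}\,\mathrm{Pic}(\bar S)^\sigma-1\le2$. Hence $\sigma=\iota$.

Now let $(S,\sigma)$ be a Del Pezzo pair over $k$. Case α) is impossible, since it provides a $\Pi$-invariant curve of square $\le0$. It remains to exclude a system $D_4$ of $\sigma$-invariant roots.

By (1.1 c) there is a birational morphism $S\to S'$ with $K_{S'}^2\ge5$. Let $e$ be the sum of its $n$ exceptional curves. The class $e+\sigma e$ is proportional to $K_S$, so every $\sigma$-invariant root is orthogonal to $e$. It thus lies in $K_{S'}^\perp\oplus A_{n-1}$. The root system of this lattice is a sum of systems of type $A$, and contains no $D_4$. ∎

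## 2. Del Pezzo surfaces of degree 4

**(2.1)** Let $S$ be a quartic Del Pezzo surface over an infinite field, with all its lines defined over that field. Its ten conic pencils form five couples $\{F,-K-F\}$. The vectors $F+K/2$ are, up to sign, an orthogonal basis of $K^\perp\otimes\mathbf Q$. The isometries of $\mathrm{Pic}(S)$ fixing $K$ are the signed permutations of this basis with an even number of sign changes.

A line $\ell$ meets five lines $E_i$, and the pencils $|\ell+E_i|$ represent the five couples. So $\ell$ carries five points labelled by the couples. Part c) below is the classical Torelli theorem, cf. [Sk].

**Lemma 2.2.** a) *Up to isomorphism, this labelled curve does not depend on $\ell$. We denote it by $P_S$.*

b) *Let $X$ be the blow-up of a point $p\in S$ lying on no line. The five singular fibres of $|-K_X-E_p|$ come from the couples of conics through $p$. The base of this pencil, so labelled, is isomorphic to $P_S$.*

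c) *An isometry $\mathrm{Pic}(S)\to\mathrm{Pic}(S')$ preserving $K$ comes from an isomorphism if and only if the induced bijection of labels extends to an isomorphism $P_S\to P_{S'}$. The isomorphism of surfaces is then unique.*

*Proof*: Contract the $E_i$ to points $p_i\in\mathbf P^2$, so that $\ell$ becomes the conic through them. The $i$-th singular fibre in b) consists of the line $\langle p,p_i\rangle$ and the conic through $p$ and the other $p_j$. The curve $\ell$ is a section, and meets this fibre at the residual point of $\langle p,p_i\rangle\cap\ell$. This point is the image of $p_i$ under the orthogonal symmetry with centre $p$ (a transvection in characteristic 2), which preserves the conic. This proves b), and a) follows.

For c), an isomorphism between two such marked conics extends to the planes, and an automorphism of $\mathbf P^2$ fixing the $p_i$ is trivial. ∎

In particular every even sign change is induced by an automorphism of $S$.

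The next statement is due to Shramov–Trepalin [ST] and, independently, to Elagin–Schneider–Shinder [ESS, E]. We include a proof covering our setting.

**Proposition 2.3.** *Equivalent Del Pezzo pairs of degree 4 are isomorphic.*

*Proof*: By Lemma 1.4 we may assume that the conic pairs obtained by blowing up a point of $S$ and a point of $S'$ are related by elementary transformations. We get an isomorphism of the bases, and an equivariant bijection between the components of the singular fibres. This is a bijection between the conic pencils of $\bar S$ and $\bar S'$ which respects couples.

Since 5 is odd, either this bijection or its composition with $F\mapsto-K-F$ comes from an isometry of the Picard groups, and both are equivariant. By Lemma 2.2 the isometry is induced by a unique isomorphism $\bar S\to\bar S'$, which therefore commutes with $\Pi$. ∎

## 3. Conic bundles with four singular fibres

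**(3.1)** Let $\Omega\supset\bar k$ be a field to which the action of $\Pi$ extends continuously, and put $\mathrm{Br}_\Pi(\Omega)=H^2(\Pi,\Omega^*)$. A projective space over $\Omega$ with a semilinear action of $\Pi$ has a class in this group, the obstruction to lifting the action to the vector space. The class of a line is killed by 2. An invariant linear subspace has the same class as the whole space, and $[\mathbf P\mathrm{Hom}(V,W)]=[\mathbf P(W)]-[\mathbf P(V)]$.

Let $X$ be a smooth projective geometrically integral variety over $\Omega$ with a semilinear action. Since $H^1(\Pi,\mathrm{Div}\,X)=0$, we have the usual Amitsur exact sequence
$$\mathrm{Pic}(X)^\Pi\longrightarrow\mathrm{Br}_\Pi(\Omega)\longrightarrow\mathrm{Br}_\Pi(\Omega(X)). \tag{2}$$
The first map kills $K_X$, and sends a complete pencil to the class of its base.

All conic bundles $S\to B$ over $\Omega$ will be split, that is, blow-ups of a Hirzebruch surface at $\Omega$-points. If $\Pi$ acts, the generic fibre has a class $\alpha(S)\in\mathrm{Br}_\Pi(\Omega(B))$.

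*Two conic pairs with the same base $B$, the same action on it, and the same class in $\mathrm{Br}_\Pi(\bar k(B))$ are fibrewise equivalent.* Indeed, for the second kind $\alpha$ is the Brauer class of $A_0$. For the first kind it restricts on $\Gamma$ to the class of $A$. Moreover, in the extension of $\Pi$ by $\bar k(B)^*$ defined by $\alpha$, the lifts of $\sigma$ centralizing the preimage of $\Gamma$ have square $f$, modulo squares. So $\alpha$ determines the datum.

**(3.2)** Let $S\to B$ be a conic bundle with four singular fibres $E_i+E_i'$, and put $e_i=\frac12(E_i-E_i')$. The lattice $\Lambda=\{K,F\}^\perp$ consists of the $\sum n_ie_i$ with $n_i\in\mathbf Z$ and $\sum n_i$ even. It is of type $D_4$, cf. [KST].

Taken up to sign, the vectors of square $-1$ in the dual lattice fall into three sets $\Delta_1,\Delta_2,\Delta_3$ of four elements, according to their class modulo $\Lambda$. The set $\Delta_1$ of the $\pm e_i$ is identified with $\Delta$. A section projects orthogonally to a vector $\frac12(\pm e_1\pm\dots\pm e_4)$. By (1), the sections of odd square project to one of $\Delta_2,\Delta_3$, and those of even square to the other. Hence $\Pi$ preserves each $\Delta_i$. From now on $\{i,j,l\}=\{1,2,3\}$.

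A root is orthogonal to exactly two elements of each $\Delta_i$, and so partitions $\Delta_i$ into two halves. Call a bijection between two of these sets *admissible* if, for every root, it respects the partitions. The admissible permutations of $\Delta_i$ form the Klein group. For $w\in\Delta_l$, the reflection $r_w$ induces an admissible bijection $\Delta_i\to\Delta_j$; by triality it suffices to check this for $w=e_1$, where it is immediate.

The Klein group of four points of $\mathbf P^1$ acts on $\mathbf P^1$. So there are projective lines $B_i\supset\Delta_i$, with $B_1=B$, such that every admissible bijection extends to an isomorphism. They are unique up to a unique isomorphism, and therefore $\Pi$ acts on them.

We now fix $\Lambda$ and the $B_i$. A *marking* of a conic bundle is an isometry of its lattice with $\Lambda$, equivariant when $\Pi$ acts. The marked bundle has *type $(i,j)$* if:

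- its singular fibres correspond to $\Delta_i$, and this correspondence extends to an isomorphism of its base with $B_i$;
- its sections of odd square project to $\Delta_j$.

An elementary transformation at $n$ points transports the marking. It preserves the type if $n$ is even, and changes $(i,j)$ into $(i,l)$ if $n$ is odd. We write $\mathrm{elm}_pS$ for the transform at one point $p$.

If $S$ is a Del Pezzo surface, let $S^*$ be the same surface with the fibration $\pi'$ given by $F'=-K-F$. Otherwise put $S^*=S$.

**Lemma 3.3.** *Let $S$ be a Del Pezzo surface of type $(i,j)$ over $\Omega$.*

a) *$S^*$ has type $(j,i)$. For $w\in\Delta_l$, there is an automorphism $\rho_w$ of $S$ which exchanges $F$ and $F'$ and induces $r_w$ on $\Lambda$.*

b) *The four couples other than $\{F,F'\}$ project onto $\Delta_l$, and this identifies $P_S$ with $B_l$. Let $t(S)\in B_l$ be the fifth point. Two Del Pezzo surfaces of type $(i,j)$ are isomorphic as marked bundles if and only if they have the same $t$. The isomorphism is then unique.*

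c) *Let $p\in S(\Omega)$ lie on no line. Then $\mathrm{elm}_pS$ is a Del Pezzo surface of type $(i,l)$, with $t(\mathrm{elm}_pS)=\pi'(p)\in B_j$. The bundles $(\mathrm{elm}_pS)^*$ and $(\mathrm{elm}_pS^*)^*$ have the same generic fibre over $B_l$.*

*Proof*: The components of the singular fibres of either pencil are the $(-1)$-sections of the other. The remaining eight pencils consist of sections of square 0, and project onto $\Delta_l$. Let $\rho_w$ be the sign change on the couples $\{F,F'\}$ and $w$. It identifies the bases of $\pi$ and $\pi'$ through the admissible bijection $r_w$. This proves a).

Let $\ell$ be a $(-1)$-section, with projection $v$. Let $E$ be a fibre component meeting $\ell$, with projection $e$. Then $\ell+E$ projects to $v+e=r_v(e)$. So $\pi:\ell\to B_i$ induces an admissible bijection $\Delta_l\to\Delta_i$, whence $P_S=B_l$. For two surfaces of type $(i,j)$, the isometry respecting $K$, $F$ and the markings takes lines to lines, so it is integral. Now b) follows from Lemma 2.2 c).

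The blow-up $X$ of $p$ is a cubic surface containing the triangle $E_p$, $F-E_p$, $F'-E_p$, whose orthogonal is $\Lambda$. Contracting $F-E_p$ gives $\mathrm{elm}_pS$. The pencil of Lemma 2.2 b) for this contraction is $|F'|$, and its fifth singular fibre lies over $\pi'(p)$. Finally, the last two bundles in c) both come from the pencil $|-K_X-E_p|$. ∎

**Lemma 3.4.** *Let $S,\tilde S$ be Del Pezzo surfaces of the same type over $\Omega$, with an action of $\Pi$. If $\alpha(S)=\alpha(\tilde S)$, then $\alpha(S^*)=\alpha(\tilde S^*)$.*

*Proof*: Say the type is $(1,2)$. Extend scalars to $\Omega_1=\Omega(B_2)$, and let $C$ be the fibre of $\pi'$ over the generic point $m$.

By Lemma 3.3 the surfaces $\mathrm{elm}_pS$, for $p\in C(\Omega_1)$ on no line, are canonically isomorphic to one surface $T$: the Del Pezzo surface of type $(1,3)$ with $t(T)=m$. By uniqueness $\Pi$ acts on $T$, and neither $T$ nor this action depends on $S$.

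Let $\mathbf P(V)$ and $\mathbf P(W)$ be the generic fibres of $S$ and $T$ over $\Omega_1(B_1)$. Each $p$ defines an isomorphism $\theta_p$ between them, and the map $\theta:p\mapsto\theta_p\in\mathbf P\mathrm{Hom}(V,W)$ is equivariant. We claim that *$\theta$ extends to an isomorphism of $C$ onto a line.*

Fix a vector $w$ with $\pm w\in\Delta_3$. In each singular fibre, contract the component not met by the sections projecting to $w$. These sections have even square on $S$ and odd square on $T$. We thus obtain the following descriptions, where $x$ is a coordinate on $B_1$ and $1\le\nu\le4$:

- $S$ is the blow-up of $\mathbf P^1\times\mathbf P^1$ at points $(x_\nu,y_\nu)$, with distinct $y_\nu$, not on a curve of bidegree $(1,1)$;
- $T$ is the blow-up of the plane at the point at infinity of the lines $x=\mathrm{const}$ and at affine points $(x_\nu,z_\nu)$, no three collinear.

Consider the matrices $h=\begin{pmatrix}a&b\\c&d\end{pmatrix}$, with $a,b\in\Omega_1[x]$ of degree $\le1$ and $c,d\in\Omega_1$, such that
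$$a(x_\nu)y_\nu+b(x_\nu)=z_\nu(cy_\nu+d)\qquad(1\le \nu\le4).$$
These are four equations in six unknowns. Choose a 2-dimensional space $H$ of solutions.

A non-zero solution has $\det h\ne0$, even over $\bar\Omega_1$. Indeed $(c,d)\ne0$, since the $(x_\nu,y_\nu)$ are not on a curve of bidegree $(1,1)$. So $\det h=0$ would give $(a,b)=\lambda(x)(c,d)$ with $\deg\lambda\le1$. As $cy_\nu+d$ vanishes for at most one $\nu$, three of the $(x_\nu,z_\nu)$ would lie on the line $z=\lambda(x)$.

Hence $\det h=q_0(h)x+q_1(h)$, where $q_0,q_1$ are quadratic forms on $H$ without common zero. Its root $x(h)$ defines a morphism $\mathbf P(H)\to B_1$ of degree 2.

For general $h$, the map $z=(ay+b)/(cy+d)$ is the elementary transformation at $p(h)=(x(h),-d/c)$, and sends $(x_\nu,y_\nu)$ to $(x_\nu,z_\nu)$. So it identifies $\mathrm{elm}_{p(h)}S$ with $T$ as marked bundles. Since $T$ is a Del Pezzo surface, $p(h)$ lies on no line. By Lemma 3.3, $p(h)\in C$ and $h=\theta_{p(h)}$. As $C$ also has degree 2 over $B_1$, the map $p:\mathbf P(H)\to C$ has degree 1. This proves the claim.

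It follows that
$$\alpha(S^*)=\alpha(T)-\alpha(S)\quad\text{in }\mathrm{Br}_\Pi(\Omega(B_1\times B_2)),$$
and likewise for $\tilde S$. By (2), the kernel of $\mathrm{Br}_\Pi(\Omega(B_2))\to\mathrm{Br}_\Pi(\Omega(B_1\times B_2))$ is generated by $[B_1]$. The relation $F+F'=-K$ gives $[B_1]=[B_2]$, and this class vanishes over $\Omega(B_2)$. So the kernel is zero. ∎

**Theorem 3.5.** *Let $S$ be a conic pair with $s=4$. If $\sigma$ fixes a $k$-point on a smooth fibre, choose one such point $p$ and put $S^\dagger=(\mathrm{elm}_pS)^*$. Otherwise put $S^\dagger=S$. A Mori pair is equivalent to $S$ if and only if it is a conic pair fibrewise equivalent to $S$, $S^*$ or $S^\dagger$.*

*Proof*: Let $S$ have type $(1,2)$. By Lemma 1.4, every Mori pair equivalent to $S$ is reached by elementary transformations and operations $U\mapsto U^*$. It thereby acquires a marking and a type; we call the results *marked pairs*. If none is a Del Pezzo surface, all are fibrewise equivalent to $S$. So let $S_0$ be a marked pair which is a Del Pezzo surface.

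(A) *If the index 3 occurs in some type, $\sigma$ fixes a $k$-point.* Indeed some elementary transformation is then centred at an orbit of odd length, which is fixed pointwise by $\sigma$. By (1.2), $S_0\subset\mathbf P^4$ has a fixed point of odd degree. This point lies in an eigenspace of $\sigma$, on which $S_0$ is cut out by two quadratic forms. By the theorems of Amer–Brumer and Springer [EKM, §§17–18], two quadratic forms with a common zero of odd degree have one over $k$. By (1.2) again, every marked pair has a fixed $k$-point.

Put $\Omega=\bar k(S_0)$. If $B_i$ is the base of a marked pair, the map $\mathrm{Br}_\Pi(\bar k(B_i))\to\mathrm{Br}_\Pi(\Omega(B_i))$ is injective. To see this, note that $\mathrm{Pic}(\bar S_0)^\Pi$ is generated by the two pencils of $S_0$. By (2) the kernel is generated by the common class of their bases. If $B_i$ is one of these bases, that class vanishes over $\bar k(B_i)$. If not, all three indices occur, and the class is zero by (A).

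Over $\Omega$, the generic point of $S_0$ is fixed by $\Pi$ and lies on no line. Lemma 3.3 c) therefore provides Del Pezzo surfaces of all six types with an action of $\Pi$, and classes $a_i\in\mathrm{Br}_\Pi(\Omega(B_i))$, such that the surface $U$ of type $(i,j)$ has $\alpha(U)=a_i$ and $\alpha(U^*)=a_j$.

Elementary transformations preserve $\alpha$. By Lemma 3.4 and induction along a chain starting at $S_0$, every marked pair with base $B_i$ has class $a_i$ over $\Omega$. With the above injectivity and (3.1), this has the following consequences.

(B) *Marked pairs with the same base $B_i$ are fibrewise equivalent.*

(C) *If $\Pi$ fixes an element $w$ of $\Delta_l$, marked pairs with bases $B_i$ and $B_j$ are fibrewise equivalent.* Indeed $r_w$ gives an equivariant isomorphism $B_i\to B_j$ over $\bar k$. On the surface of type $(i,j)$ over $\Omega$, the automorphism $\rho_w$ commutes with $\Pi$, because it does so on the Picard group. Hence this isomorphism carries $a_i$ to $a_j$.

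(D) *If $U$ is a marked pair of type $(i,j)$, every marked pair with base $B_j$ is fibrewise equivalent to $U^*$.* This is (B) if $U$ is a Del Pezzo surface. Otherwise the two $(-2)$-sections of Lemma 1.3 project to opposite vectors. They define a $\Pi$-fixed element of $\Delta_l$, and (C) applies.

By (B) and (D), only the marked pairs with base $B_3$ remain. If there is one, $\sigma$ fixes a $k$-point of $S$ by (A). If such a point lies on a smooth fibre, we apply (D) to $\mathrm{elm}_pS$, which has type $(1,3)$.

Otherwise $\Pi$ fixes some $w_1\in\Delta_1$. If $S$ is a Del Pezzo surface, our pair is fibrewise equivalent to $S^*$ by (C). If it is not, $\Pi$ also fixes some $w_3\in\Delta_3$, hence $r_{w_1}(w_3)\in\Delta_2$. Our pair is then fibrewise equivalent to $S$ by (C). ∎

## 4. Conjugacy classes in $\mathrm{Bir}\,\mathbf P^2_k$

*Examples* 4.1. a) The *linear* involution is $(x:y:z)\mapsto(y:x:z)$. Every involution of $\mathrm{PGL}_3(k)$ lifts to an involution of $k^3$, and so is conjugate to it.

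b) Let $\mathrm{char}\,k\ne2$ and let $Z$ be a quadrangle. Choose coordinates over $\bar k$ in which $Z=\{(\pm1:\pm1:1)\}$. The *Steiner involution* of $Z$ is $(x:y:z)\mapsto(1/x:1/y:1/z)$. It does not depend on the choice of coordinates, so it is defined over $k$. It is biregular on a sextic Del Pezzo surface, with fixed locus $Z$.

c) Let $\mathrm{char}\,k\neq2$ and let $N$ be a non-degenerate binary quadratic form. The *inversion* of $N$ is the involution $v\mapsto v/N(v)$ of $\mathbf A^2$. Through $v=(y,z)/(x-w)$, it corresponds to the reflection $w\mapsto-w$ of the quadric $w^2=x^2-N(y,z)$. The fixed conic has no $k$-point exactly when $N$ does not represent 1.

d) A *pencil involution* is an involution defined by a datum (1.5) with $A=A_Z$ for some quadrangle $Z$. Its number $s$ is given by Lemma 1.6. When $A$ is split, these are the De Jonquières involutions $j_f:(x,y)\mapsto(x,f(x)/y)$ and the maps $(x,y)\mapsto(\tau x,h(x)/y)$ with $h\circ\tau=h$.

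e) A *Del Pezzo involution* is one defined by a Del Pezzo pair of degree $\le4$. All six types of Theorem 1.9 occur. Type $(\mathrm R_2)$ is the real Kowalevskaya involution of [CMYZ].

Over $\mathbf Q$, blow up a general point of $\mathbf P^1\times\mathbf P^1$ whose residue field is a quartic field with a quadratic subfield. The sign change on the two couples containing the rulings is of type $(\mathrm P)$. The subfield singles out a couple whose two members are exchanged by $\Gamma$, and the sign change on the other four couples is of type $(\mathrm R_4)$.

For $(\mathrm R_3)$, blow up a general $\Gamma$-stable set of six points lying in pairs on three conjugate concurrent lines, and take the involution attached to the resulting Eckardt point.

**Proposition 4.2.** *A Mori pair of degree $\ge5$ is equivalent to the linear involution or, if $\mathrm{char}\,k\ne2$, to a Steiner involution with $Z(k)=\varnothing$ or to an inversion whose form does not represent 1.*

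*Proof*: An involution of a quadric with a fixed $k$-point becomes linear by projection from that point.

Call a pair *hexagonal* if $S$ is a sextic Del Pezzo surface and $\sigma$ acts on its hexagon of lines by the central symmetry. Equivalently, $\sigma$ preserves the three conic pencils $F_i$ and exchanges the two nets $H_1,H_2$ which map $\bar S$ onto $\mathbf P^2$. Each net transforms $\sigma$ into the standard quadratic involution.

Suppose a hexagonal pair has a fixed $k$-point $p$. This is always so in characteristic 2, where the fixed point is unique. Then $p$ is off the hexagon, and $|-K_S-2E_p|$ maps its blow-up onto a quadric. By (1.2) this quadric has a fixed $k$-point, so $\sigma$ is linearizable. If there is no fixed $k$-point and $H_1$ is $\Gamma$-stable, we get a Steiner involution with $Z(k)=\varnothing$.

Next let $S$ be a quadric without fixed $k$-point. If $\sigma$ exchanges the rulings, it fixes a conic without $k$-point. This forces $\mathrm{char}\,k\ne2$, since $k$ is perfect. So $S$ is given by $w^2=q(x,y,z)$, with $\sigma$ acting by $w\mapsto -w$. The form $q$ is anisotropic and represents 1, and we have an inversion.

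Suppose $\sigma$ preserves the rulings. If it has the form $(x,y)\mapsto(\tau x,y)$ on $\mathbf P^1\times\mathbf P^1$, Hilbert's Theorem 90 lets us replace it by $(\tau x,-y)$, or by $(\tau x,y+1)$ in characteristic 2. There is then a $k$-point $p$ such that $p$ and $\sigma p$ are not on a common line. This is clear on $\mathbf P^1\times\mathbf P^1$, and any $k$-point works if $\Gamma$ exchanges the rulings. Blowing up $p$ and $\sigma p$ gives a hexagonal pair with $\Gamma$-stable nets.

We now reduce the remaining Mori pairs to these cases.

A conic pair with $s=3$ or $2$ is mapped by $|-K-F|$ onto $\mathbf P^2$ or a quadric (Lemma 1.3). If $s=0$, either $S$ is a quadric or it has an invariant negative section. In the latter case $A_0$ is split, or $A$ is split and $f$ is a square. So $S$ is fibrewise equivalent to a pair on $\mathbf P^1\times\mathbf P^1$.

A Del Pezzo pair of degree $\ge7$ is a plane or a quadric. In degree 5, the group $\Gamma$ would induce a 5-cycle on the conic pencils. This is impossible, since a 5-cycle commutes with no involution of $\mathrm{Aut}(\bar S)=\mathfrak S_5$.

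In degree 6, $\Gamma$ induces a rotation of order 3 on the hexagon. This rotation commutes with $\sigma$, and fixes no element of order 2 of the torus $\mathrm{Aut}^0(\bar S)$. So the pair is hexagonal, and we may assume that it has no fixed $k$-point. Take $p\in S(k)$. Because of the rotation, $p$ and $\sigma p$ are off the hexagon and not on a common conic. Blow them up, put $e=E_p+E_{\sigma p}$, and contract the two disjoint lines $H_1-e$ and $H_2-e$. The new sextic surface has pencils $-K_S-F_i-e$, and nets $-K_S-e-E_p$ and $-K_S-e-E_{\sigma p}$. It is hexagonal with $\Gamma$-stable nets. ∎

**Theorem 4.3.** *Let $k$ be a perfect field. Every involution of $\mathrm{Bir}\,\mathbf P^2_k$ is conjugate to a member of exactly one of the following families:*

1. *the linear involution;*
2. *the Steiner involutions with $Z(k)=\varnothing$ ($\mathrm{char}\,k\ne2$);*
3. *the inversions whose form does not represent 1 ($\mathrm{char}\,k\ne2$);*
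4. *the pencil involutions with a given $s$, where $s=4$ or $s\ge6$;*
5. *the Del Pezzo involutions of a given type: $(\mathrm P)$, $(\mathrm R_4)$, $(\mathrm R_3)$, $(\mathrm R_2)$, Geiser or Bertini.*

*Proof*: A conic pair with $s=5$ is a cubic surface by Lemma 1.3, and contracting the line $-K-F$ gives a Del Pezzo pair of degree 4. Existence then follows from (1.1 a), Lemma 1.7, Theorem 1.9 and Proposition 4.2.

The first three families have Mori models of degree $\ge5$. By Lemma 1.4 and Proposition 2.3, the families in 4 and 5 are disjoint from them and from each other. The first three are separated by (1.2): only the first has a fixed $k$-point, and only the third fixes a conic without $k$-point. ∎

It remains to describe the conjugacy classes inside each family.

**Theorem 4.4.** *For the involutions listed in Theorem 4.3:*

a) *Steiner involutions are conjugate if and only if their quartic étale algebras are isomorphic.*

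b) *Inversions are conjugate if and only if their forms are isometric.*

c) *Pencil involutions with $s\ge6$ are conjugate if and only if their data differ by an element of $\mathrm{PGL}_2(k)$.*

d) *Let $S$ be any conic pair representing a pencil involution with $s=4$. The pencil involutions conjugate to it are those whose datum is, up to $\mathrm{PGL}_2(k)$, that of $S$, $S^*$ or $S^\dagger$.*

e) *Del Pezzo involutions are conjugate if and only if the corresponding pairs are isomorphic over $k$.*

*Proof*: Assertions c) and e) follow from Lemma 1.4, (1.5) and Proposition 2.3, and d) is Theorem 3.5. In a) and b) the conditions are clearly sufficient.

In a), the algebra is a quartic field or a product of two quadratic fields. These fields are the minimal extensions over which there is a fixed point, so they are invariants by (1.2).

In b), write the two quadrics as $w^2=q$ and $w^2=q'$. By (1.2) the forms $q$ and $q'$ define the same conic $C$, so they are similar. Twisting the equivalence by the quadratic character of $c\in k^*$ shows that the quadrics $cw^2=q$ and $cw^2=q'$ are birational.

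Choose $c$ so that the first has square discriminant. It is then $C\times C$, and the non-zero Brauer class of $C$ vanishes over its function field. If $\Gamma$ exchanged the rulings of the second, $\mathrm{Br}(k)$ would inject into the Brauer group of its function field, by (2) applied to $\Gamma$. Hence $q$ and $q'$ have the same discriminant. Being similar and of odd dimension, they are isometric, and we conclude by Witt cancellation. ∎

**Corollary 4.5.** *Let $f,g\in k(x)^*$ each have odd order at four or more points of $\mathbf P^1(\bar k)$. Then $j_f$ and $j_g$ are conjugate if and only if $g/(f\circ h)$ is a square for some $h\in\mathrm{PGL}_2(k)$.*

*Proof*: Only necessity for $s=4$ needs an argument. We use the notation of the proof of Theorem 3.5. By (B) we may assume that the two marked pairs have different bases $B_i$ and $B_j$. Both have a section defined over $k$, and $\sigma=-1$ on $\Lambda$. So $\Pi$ fixes an element of $\Delta_j\cup\Delta_l$ and an element of $\Delta_i\cup\Delta_l$. If neither lies in $\Delta_l$, the reflection of one in the other does. Now (C) applies. ∎

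**Corollary 4.6.** *Let $k$ be algebraically closed, of any characteristic. The non-linear conjugacy classes of involutions correspond bijectively to:*

- *the subsets of $\mathbf P^1(k)$ of even cardinality $\ge4$, modulo $\mathrm{PGL}_2(k)$ (De Jonquières);*
- *the isomorphism classes of Del Pezzo surfaces of degree 2 (Geiser) and 1 (Bertini).*

*Proof*: Families 2 and 3 are empty, and the types $(\mathrm P)$ and $(\mathrm R_d)$ have invariant Picard rank $>1$. All quaternion algebras over $k(x)$ split, and the class of $f$ modulo squares is determined by the even set of points where $f$ has odd order. ∎

In characteristic 2 the curve $y^2=f(x)$ fixed by $j_f$ is always rational, so the invariant of [BB] does not distinguish the De Jonquières classes.

*Remark* 4.7. Over $\mathbf R$, consider the pencil involutions of the first kind with $s=4$ and a fixed curve of genus 1. They form the families $\mathfrak{dJ}_1$ ($A$ split) and $\mathfrak I_1$ ($A$ non-split) of [CMYZ], where it is left open whether these coincide up to conjugacy.

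Neither contains the other. The $\Pi$-lattice $\Lambda$ is a conjugacy invariant. If $\Delta$ contains $n$ pairs of non-real points, complex conjugation has eigenvalue $-1$ on $\Lambda$ with multiplicity $n\le2$ for $\mathfrak{dJ}_1$, and $n+2$ for $\mathfrak I_1$. For $f=x^4-1$, the split algebra gives multiplicity 1, and $A=(-1,f)=(-1,x^2-1)$ gives multiplicity 3.
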